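# Optimal rates of direct estimators in systems of ordinary differential equations with nonsmooth vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimation of the parameters of a system $x'=g(x)\theta$ from $n$ noisy observations of one solution. Dattner and Klaassen proved that a direct integral estimator is $\sqrt n$-consistent when $g$ is twice differentiable. We determine how much regularity this rate requires, and which rate replaces it when that regularity is absent. If $g$ is locally Lipschitz, an iterated direct estimator is $\sqrt n$-consistent at every identifiable solution, and no weaker modulus of continuity has this property. If $g$ is Hölder of order $\beta<1$, the minimax rate for the least favorable system in dimension at least three is exactly $\{n(\log n)^{2-\beta}\}^{-\beta/(3-\beta)}$. For an arbitrary modulus of continuity our upper and lower bounds differ by a factor of order at most $\sqrt{\log\log n}$. The estimators involve no search over the parameter space, and need neither unique solutions nor more than two moments of the errors.

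## 1. Introduction

Rate equations in chemistry, ecology and epidemiology often take the form
$$x'(t)=g(x(t))\,\theta,\quad t\in[0,1],\qquad x(0)=\xi, \tag{1}$$
where $g:\mathbb R^d\to\mathbb R^{d\times p}$ is known and continuous. The parameter $\eta=(\xi,\theta)$ is to be estimated from observations
$$Y_i=x(t_i)+\varepsilon_i,\qquad 0\le t_1\le\dots\le t_n\le1, \tag{2}$$
of one solution. The times are deterministic and may depend on $n$.

Dattner and Klaassen [4] estimate $\eta$ by smoothing the data and fitting the integrated form of (1) by linear least squares. They prove consistency for continuous $g$, and point out that identifiability does not require unique solutions. Their $\sqrt n$-rate, however, is obtained only for twice differentiable $g$. This excludes systems with thresholds, which are Lipschitz but not differentiable. It also excludes fractional power laws near their zeros, which are only Hölder continuous.

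We obtain rates for every continuous $g$.

* For locally Lipschitz $g$, an iterated direct estimator is $\sqrt n$-consistent (Theorem 1). If $g$ is $C^1$, one further step attains the Gaussian information bound (Theorem 2).
* For every modulus of continuity we construct an estimator with an explicit rate (Theorem 3) and prove a lower bound (Theorem 4). For Hölder systems of order $\beta<1$ and $d\ge3$, both are of order
$$\{n(\log n)^{2-\beta}\}^{-\beta/(3-\beta)}. \tag{3}$$
* For every modulus weaker than Lipschitz there is a system, identifiable at all parameter values, that has no $\sqrt n$-consistent estimator (Theorem 5).

Section 2 treats identifiability. Section 3 reviews earlier methods and introduces the iteration. The theorems are stated in Section 4 and discussed in Section 5, and the proofs are in the Appendix.

## 2. Identifiability

We write $|\cdot|$ for the Euclidean norm of a vector or matrix, $\|\cdot\|$ for the supremum norm on $[0,1]$, and $\|\cdot\|_2$ for the norm of $L^2[0,1]$. For a bounded measurable curve $z$ put
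$$G_z(t)=\int_0^t g(z(v))\,dv,\qquad G=G_x,$$
so that (1) reads $x=\xi+G\theta$. We call the solution $x$ *identifiable* if $g(x(t))v=0$ for all $t$ implies $v=0$. This says that $x$ determines $\theta$, and it is the criterion of [4, Proposition 1] with Lebesgue weights.

For a bounded measurable $d\times p$ matrix function $\Gamma$, let $H=(I_d,\Gamma)$ and
$$s(\Gamma)=\min_{|v|=1}\|Hv\|_2,\qquad \mathcal D(z,\Gamma)=\Big(\int_0^1H^TH\,dt\Big)^{-1}\int_0^1H^Tz\,dt .$$
The direct estimator of [4] based on the curve $z$ is $\eta_z=(\xi_z,\theta_z)=\mathcal D(z,G_z)$. Whenever a formula for an estimator is undefined, we set the estimator to zero.

**Proposition 1.** *Let $x$ solve (1).*

(i) *$x$ is identifiable if and only if $s(G)>0$.*

(ii) *We have $|s(\Gamma)-s(G)|\le\|\Gamma-G\|_2$. If $s(\Gamma)>0$, then*
$$|\mathcal D(z,\Gamma)-\eta|\le\frac{\|z-x\|_2+|\theta|\,\|\Gamma-G\|_2}{s(\Gamma)}. \tag{4}$$

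Thus it is enough to estimate $x$ and $G$, and the estimate of $G$ need not be of plug-in form.

## 3. Methodological approach

Integral matching goes back to Himmelblau, Jones and Bischoff [9]. Gugushvili and Klaassen [6] proved $\sqrt n$-consistency of a derivative-based two-step estimator, for a $C^2$ right-hand side, a $C^4$ solution, and Gaussian or bounded errors. The integral estimator of [4] needs only finite error variances, and Vujačić et al. [19] obtained the same rate with window smoothing. Dattner and Gugushvili [3] reach the efficiency of least squares by a one-step correction, assuming three continuous derivatives of the solution with respect to the parameters. Least squares and generalized profiling are analyzed in [20] and [14]. For Lipschitz $g$ one expects the $\sqrt n$-rate for global least squares from general theory [18], but computing that estimator requires a nonconvex search. Minimax theory exists for the different problem of an unknown vector field [15]. We know of no earlier minimax rates for (1) below Lipschitz regularity.

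The proof in [4] expands $g$ to second order around $x$. We avoid any expansion by letting the equation improve the estimate of $x$.

Divide $[0,1]$ into $N$ intervals $J_1,\dots,J_N$ of equal length, called *blocks*. Fix an odd number $q$, and split the observations used in each block into $q$ groups whose sizes differ by at most one. For vectors $v_i$ attached to the observations in $J_j$, let $\operatorname{med}_j(v_i)$ be the coordinatewise median of the $q$ group means [12]. For $q=1$ this is the block mean. One *pass* replaces a curve $z$ by
$$(\mathcal Tz)(t)=G_z(t)\theta_z+\operatorname{med}_j\big(Y_i-G_z(t_i)\theta_z\big),\qquad t\in J_j. \tag{5}$$
The shape of the new curve within a block comes from the equation, and only its level comes from the data. Each pass consists of quadratures and one linear least squares fit. We use $k_n=\lceil\log_2n\rceil$ passes.

The map (5) is a Picard step restarted on each block. It is related to multiple shooting [1], to iterated principal differential analysis [13], and to the Picard-based optimization of Talitckii and Peet [17].

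Below Lipschitz regularity we also correct the bias of $G_z$. For this we use the method of Lepski, Nemirovski and Spokoiny [10] for nonsmooth functionals, developed further in [2] and [7]: approximate the functional by a trigonometric or algebraic polynomial, and estimate that polynomial with negligible bias. To obtain the exact logarithmic factor we add an extrapolation across resolution levels.

If $\theta=h(\nu)$ and $h$ has a Lipschitz inverse, then, as in [4], any $\hat\nu$ minimizing $|h(\nu)-\hat\theta|$ to within $1/n$ inherits the rate of $\hat\theta$. We therefore state results for $\eta$ only.

## 4. Asymptotic properties

We use the following conditions.

**Condition E.** The errors are independent, with $E\varepsilon_i=0$ and $E|\varepsilon_i|^2\le\sigma^2$.

**Condition D.** Every interval $J\subset[0,1]$ of positive length satisfies $\liminf_n n^{-1}\#\{i:t_i\in J\}>0$.

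Condition D covers both designs of [4]. Their repeated measures design needs a number of distinct times of exact order $\sqrt n$. With equally many replicates at equidistant times, Condition D allows this number to tend to infinity at any rate.

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. We often use
$$\min(1,\lambda)\,\omega(u)\le\omega(\lambda u)\le\max(1,\lambda)\,\omega(u),\qquad|\omega(u)-\omega(v)|\le\omega(|u-v|).$$
For $0<u\le1$ put
$$\Omega(u)=\omega(u)/u,\qquad \ell(u)=1+\log\Omega(u).$$
Both functions are nonincreasing, and $1\le\ell(u)\le\Omega(u)\le1/u$. The modulus is *Lipschitz* if $\Omega$ is bounded. Finally, let
$$\kappa(L,\vartheta,s)=L\vartheta+2L(1+L\vartheta)/s .$$

### 4.1. Lipschitz systems

Let $L(r)$ be a positive continuous function that bounds $|g|$ and the Lipschitz constant of $g$ on the ball of radius $r$. Let $N_0$ be the largest number of blocks for which every block contains at least $N_0^2$ observations, and let $z_0$ be the step function of the corresponding block means. Take $q=1$ and
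$$N=\Big\lceil4\sqrt d\;\kappa\big(L(\|z_0\|+1),\,|\theta_{z_0}|,\,s(G_{z_0})\big)\Big\rceil .$$
With these $N$ blocks define $\hat x_n=\mathcal T^{k_n}z_0$ and $\hat\eta_n=\eta_{\hat x_n}$. No bandwidth or starting value has to be supplied.

**Theorem 1.** *Let $g$ be locally Lipschitz and let $x$ be an identifiable solution of (1). Under Conditions E and D,*
$$\|\hat x_n-x\|+|\hat\eta_n-\eta|=O_p(n^{-1/2}).$$

For $g\in C^1$, let $x(t;\eta)$ be the solution of (1) and $S(t;\eta)=\partial x(t;\eta)/\partial\eta$. Put $\hat S_i=S(t_i;\hat\eta_n)$, and let $\hat\Sigma$ be the empirical second moment matrix of the residuals $Y_i-\hat x_n(t_i)$. Following [3], define
$$\bar\eta_n=\hat\eta_n+\Big(\sum_i\hat S_i^T\hat\Sigma^{-1}\hat S_i\Big)^{-1}\sum_i\hat S_i^T\hat\Sigma^{-1}\big(Y_i-x(t_i;\hat\eta_n)\big).$$

**Theorem 2.** *Let $g$ be $C^1$ and let $x$ be an identifiable solution. Let the errors be i.i.d. with mean zero and positive definite covariance $\Sigma$. Suppose the empirical distribution of the $t_i$ converges weakly to a law $Q$ with support $[0,1]$. Then $\mathcal I=\int S(t;\eta)^T\Sigma^{-1}S(t;\eta)\,dQ(t)$ is nonsingular, and $\sqrt n(\bar\eta_n-\eta)$ converges in law to $\mathcal N(0,\mathcal I^{-1})$.*

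For Gaussian errors, $\mathcal I$ is the limiting Fisher information per observation.

### 4.2. Systems with an arbitrary modulus

Fix a modulus $\omega$ and constants $L,R\ge1$.

**Condition G.** For $|y|,|y'|\le R+1$ we have $|g(y)|\le L$ and $|g(y)-g(y')|\le L\omega(|y-y'|)$.

**Condition D′.** Every interval $J\subset[0,1]$ of length $|J|\ge n^{-2/5}$ contains at least $n|J|/R$ observation times.

For given $R$, every continuous $g$ satisfies Condition G with some $\omega$ and $L$. Let $\mathcal X(g,R)$ be the set of all solutions of (1) with
$$\|x\|\le R,\qquad|\theta|\le R,\qquad s(G)\ge1/R .$$
Several of them may share the same $\eta$. Define $a_n\in(0,1]$, $\ell_n$ and $r_n$ by
$$na_n^2=\Omega(a_n)\,\ell(a_n),\qquad\ell_n=\ell(a_n),\qquad r_n=\omega(a_n/\ell_n). \tag{6}$$
By monotonicity $a_n$ exists and is unique. From $1\le\ell(u)\le\Omega(u)\le1/u$ we get
$$n^{-1/2}\le a_n\le n^{-1/4},\qquad\Omega(a_n)^3\le n. \tag{7}$$

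The meaning of (6) is as follows. Two solutions need a time of order at least $1/\Omega(a)$ to move from distance $a/2$ to distance $a$. Averaging over blocks of this length therefore locates $x$ uniformly to within order $a_n$. Substitution into $g$ gives the rate $\omega(a_n)$, and bias correction improves this to $r_n$.

The estimator has four steps. The constants $C_0,C_1,c_0$ are chosen in Appendix A.4 and depend only on $d,p,\omega,L,R,\sigma$.

*Step 1.* Use only the observations with odd index. Let $N=\lceil C_0\Omega(a_n)\rceil$, and let $q$ be the least odd integer with $q\ge2\ell_n$. Put $z_0=\operatorname{med}_j(Y_i)$ on $J_j$, and $z=\mathcal T^{k_n}z_0$. If $\omega$ is Lipschitz, set $\tilde\eta_n=\eta_z$ and stop.

*Step 2.* Let $B=C_1a_n$ and $m=\lfloor c_0\ell_n\rfloor$. Let $\Pi$ apply to each coordinate the $4B$-periodic function that equals $v$ on $[-B,B]$ and $2B-v$ on $[B,3B]$. Put
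$$f_t(v)=g(z(t)+\Pi(v))-g(z(t)),\qquad v\in\mathbb R^d .$$
Let $W$ have independent coordinates with the Jackson density on $[-\pi,\pi]$, which is proportional to $\{\sin(m'v/2)/\sin(v/2)\}^4$ with $m'=\lfloor m/2\rfloor+1$. This density is a trigonometric polynomial of degree at most $m$, and $E|W|\le C/m$ [5, Chapter 7]. Hence we can write
$$f_{t,m}(v):=E_Wf_t(v-2BW/\pi)=\sum_{\lambda\in\mathcal L}c_\lambda(t)e^{\mathrm i\lambda^Tv},\qquad\mathcal L=\frac{\pi}{2B}\{-m,\dots,m\}^d .$$

*Step 3.* Let $\bar k=\lceil\log_2\ell_n\rceil$. For $0\le k\le\bar k$, divide the block containing $t$ into $2^k$ equal cells. Let $w^k=(w_i^k)$ be the uniform probability weights on the even indices $i$ for which $t_i$ lies in the same cell as $t$. For complex $\zeta$ define
$$w_i(\zeta)=w_i^0+\sum_{k=1}^{\bar k}\zeta^k(w_i^k-w_i^{k-1}),\qquad\Psi(\zeta)=\prod_i\big\{1+\mathrm i\,w_i(\zeta)\,\lambda^T(Y_i-z(t_i))\big\}. \tag{8}$$
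Let $T_\lambda(t)$ be the sum of the coefficients of $\zeta^0,\dots,\zeta^K$ in the polynomial $\Psi$, where $K=\lfloor\ell_n/2\rfloor$.

*Step 4.* Put
$$\hat g(t)=g(z(t))+\operatorname{Re}\sum_{\lambda\in\mathcal L}c_\lambda(t)T_\lambda(t),\qquad\hat G(t)=\int_0^t\hat g(v)\,dv,\qquad\tilde\eta_n=\mathcal D(z,\hat G).$$

In (8), $\Psi(1)$ estimates $\exp\{\mathrm i\lambda^T(x(t)-z(t))\}$ at the finest resolution, but its variance is too large. The variance is moderate for $|\zeta|\le1/2$, and the truncation extrapolates from there to $\zeta=1$.

**Theorem 3.** *Let $\omega$ be any modulus. Under Conditions E, G and D′,*
$$\lim_{A\to\infty}\ \limsup_{n\to\infty}\ \sup_{x\in\mathcal X(g,R)}P_x\big(|\tilde\eta_n-\eta|>Ar_n\big)=0 .$$
*This holds uniformly over all $g$, designs and error laws that satisfy the conditions.*

### 4.3. Lower bounds

Put $D_n=1$ if $\omega(u)/u^\gamma$ is nonincreasing on $(0,1]$ for some $\gamma<1$. Otherwise put $D_n=1+\log\ell_n$. Then $D_n$ is bounded for Lipschitz moduli, and $D_n=O(\log\log n)$ always.

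**Theorem 4.** *Let $\omega$ be any modulus, $d\ge3$ and $p\ge1$. There is a function $g$, not depending on $n$ and satisfying Condition G for all sufficiently large $L$ and $R$, with the following property. If $R$ is sufficiently large, $t_i=i/n$, and the errors are i.i.d. $\mathcal N(0,\sigma_0^2I_d)$ with $\sigma_0>0$, then for some $c>0$ and all large $n$,*
$$\inf_{\hat\theta}\ \sup_{x\in\mathcal X(g,R)}P_x\big(|\hat\theta-\theta|\ge c\,r_n/\sqrt{D_n}\big)\ge\tfrac38 .$$

For $\omega(u)=u^\beta$ with $\beta<1$ we have $\ell_n\asymp\log n$ and $a_n\asymp(n^{-1}\log n)^{1/(3-\beta)}$. Theorems 3 and 4 then give the following.

**Corollary 1.** *Let $d\ge3$ and let $L,R$ be sufficiently large. For the least favorable $g$ satisfying Condition G, the minimax rate is exactly $r_n$ whenever $D_n$ is bounded. It is $n^{-1/2}$ for $\omega(u)=u$, and it is (3) for $\omega(u)=u^\beta$ with $0<\beta<1$.*

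The rates in [4] and in Theorem 1 hold at each fixed parameter value. The Lipschitz condition cannot be weakened even in this pointwise sense.

**Theorem 5.** *Let $\omega$ be a modulus that is not Lipschitz. There is a bounded $g:\mathbb R^2\to\mathbb R^{2\times1}$ with $|g(y)-g(y')|\le\omega(|y-y'|)$ such that:*

(i) *for every $\eta\in\mathbb R^3$, system (1) has a unique solution, and it is identifiable;*

(ii) *for i.i.d. $\mathcal N(0,I_2)$ errors and any design, no sequence of estimators satisfies $\hat\theta_n-\theta=O_p(n^{-1/2})$ at every $\eta$.*

## 5. Discussion

Theorems 1 and 5 show that identifiability guarantees a $\sqrt n$-consistent estimator for all systems with modulus $\omega$ if and only if $\omega$ is Lipschitz. Below this threshold the problem can behave nonparametrically, although $\eta$ is finite dimensional. The exponent in (3) reflects two losses. The solution is located at rate $n^{-1/(3-\beta)}$, up to logarithms, and this error is then raised to the power $\beta$.

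Some questions remain open. For moduli close to Lipschitz we have not closed the gap $\sqrt{D_n}$. For example, if $\omega(u)=u\log(e/u)$ on $(0,1]$, then $r_n\asymp(\log n)^{3/2}(n\log\log n)^{-1/2}$, and our lower bound is smaller by a factor of order $\sqrt{\log\log\log n}$. We also have no matching lower bound for $d\le2$.

The lower bounds concern least favorable systems, and a particular non-Lipschitz system may allow a faster rate. The estimator of Theorem 3, unlike that of Theorem 1, uses the constants of the class. Its bias correction is an asymptotic device, and we make no claim about its performance in small samples.

## Appendix A: Proofs

The letters $C$ and $c$ denote positive constants that may change from line to line.

### A.1. Proof of Proposition 1

(i) Suppose $v_0+Gv=0$ almost everywhere. By continuity this holds everywhere. Taking $t=0$ gives $v_0=0$, and differentiating gives $g(x(t))v=0$ for all $t$. Conversely, the last identity implies $Gv=0$.

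(ii) The first claim is the triangle inequality. The function $H\{\mathcal D(z,\Gamma)-\eta\}$ is the orthogonal projection in $L^2$ of
$$z-H\eta=(z-x)+(G-\Gamma)\theta$$
onto the span of the columns of $H$. Its norm is at least $s(\Gamma)|\mathcal D(z,\Gamma)-\eta|$, which gives (4). ∎

### A.2. Proof of Theorem 1

The following deterministic lemma is also used for Theorem 3. Put $\Delta_N=\max_j|\operatorname{med}_j(\varepsilon_i)|$.

**Lemma 1.** *Suppose $|g|\le L$ and $|g(y)-g(y')|\le L\omega(|y-y'|)$ on the ball of radius $\|x\|+1$. Let $|\theta|\le\vartheta$, $0<s\le s(G)$ and $\kappa=\kappa(L,\vartheta,s)$. Choose $e_*\in(0,1]$ with $L\omega(e_*)\le s/2$.*

(i) *If $e=\|z-x\|\le e_*$, then*
$$|\eta_z-\eta|\le\frac{2(1+L\vartheta)}{s}\,\omega(e),\qquad\|\mathcal Tz-x\|\le\Delta_N+\frac{\sqrt d\,\kappa\,\omega(e)}N,$$
*and $x-\mathcal Tz$ is Lipschitz on each block with constant $\kappa\omega(e)$.*

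(ii) *Let $a\in(0,1]$ and $N\ge2\sqrt d\,\kappa\,\Omega(a)$. If $\|z_0-x\|\le e_*$ and $2\Delta_N+a\le e_*$, then for all $k\geq0$,*
$$\|\mathcal T^kz_0-x\|\le\min(e_*,\ 2\Delta_N+a+2^{-k}).$$

**Proof.** (i) We have $\|G_z-G\|\le L\omega(e)\le s/2$ and $e\le\omega(e)$. The bound for $\eta_z$ follows from Proposition 1.

The function $F=x-G_z\theta_z$ has, almost everywhere, the derivative
$$F'=\{g(x)-g(z)\}\theta+g(z)(\theta-\theta_z),$$
so $|F'|\le\kappa\omega(e)$. On each block, $x-\mathcal Tz$ differs from $F$ by a constant, which proves the Lipschitz claim. Since $\operatorname{med}_j$ commutes with translations,
$$(\mathcal Tz)(t)-x(t)=\operatorname{med}_j\{\varepsilon_i+F(t_i)-F(t)\},\qquad t\in J_j .$$
Each coordinate of the right side differs from that of $\operatorname{med}_j(\varepsilon_i)$ by at most $\kappa\omega(e)/N$.

(ii) Let $e_k=\|\mathcal T^kz_0-x\|$. Since $\omega(e)\le\Omega(a)\max(a,e)$, part (i) gives $e_{k+1}\le\Delta_N+\max(a,e_k)/2$ whenever $e_k\le e_*$. Both bounds follow by induction. ∎

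Condition D implies $N_0\to\infty$. The errors of the $N_0$ initial block means satisfy
$$E\max_j|\bar\varepsilon_j|^2\le N_0\cdot\sigma^2/N_0^2\to0 .$$
Since $x$ is Lipschitz, $\|z_0-x\|\to0$ in probability. By Proposition 1, the value of $\kappa$ used in defining $N$ converges in probability to
$$\kappa=\kappa\big(L(\|x\|+1),|\theta|,s(G)\big)>0 .$$
So, with probability tending to one, $2\sqrt d\,\kappa\le N\le N_1:=\lceil8\sqrt d\,\kappa\rceil$.

Only finitely many blocks occur for $N\le N_1$. Conditions E and D therefore give $\max_{N\le N_1}\Delta_N=O_p(n^{-1/2})$. Lemma 1(ii), with $\omega(u)=u$ and $a=1/n$, shows that $\|\hat x_n-x\|\le2\Delta_N+2/n$ with probability tending to one. Lemma 1(i) gives the same rate for $\hat\eta_n$. ∎

### A.3. Proof of Theorem 2

For $g\in C^1$, the solution exists on $[0,1]$ for all parameters near $\eta$, and is continuously differentiable in them [8, Chapter V]. The columns of $S$ solve the variational equation, so $S$ and $\partial_tS$ are jointly continuous.

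If $v^T\mathcal Iv=0$ for $v=(v_0,v_1)$, then $S(t;\eta)v=0$ for all $t$, because $Q$ has full support. At $t=0$ this gives $v_0=0$. The variational equation then gives $g(x(t))v_1=0$ for all $t$, so $v_1=0$. Thus $\mathcal I$ is nonsingular.

Weak convergence to $Q$ implies Condition D, so Theorem 1 applies. Write $\hat S=S(\cdot\,;\hat\eta_n)$ and $S=S(\cdot\,;\eta)$. In probability, $\hat\Sigma\to\Sigma$ and $\hat S\to S$ in $C^1[0,1]$. Moreover,
$$x(t;\eta)-x(t;\hat\eta_n)=\hat S(t)(\eta-\hat\eta_n)+o_p(n^{-1/2})$$
uniformly in $t$. Therefore
$$\sqrt n(\bar\eta_n-\eta)=\{\mathcal I+o_p(1)\}^{-1}n^{-1/2}\sum_i\hat S_i^T\hat\Sigma^{-1}\varepsilon_i+o_p(1).$$
Let $A=\hat S^T\hat\Sigma^{-1}-S^T\Sigma^{-1}$. Summation by parts and Kolmogorov's maximal inequality give
$$\Big|\sum_iA(t_i)\varepsilon_i\Big|\le(\|A\|+\|A'\|)\max_{k\le n}\Big|\sum_{i\le k}\varepsilon_i\Big|=o_p(\sqrt n).$$
The Lindeberg theorem, applied to $n^{-1/2}\sum_iS(t_i)^T\Sigma^{-1}\varepsilon_i$, completes the proof. ∎

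### A.4. Proof of Theorem 3

Write $a=a_n$, $\Omega=\Omega(a_n)$ and $\ell=\ell_n$. All constants, and all lower bounds on $n$, depend only on $d,p,\omega,L,R,\sigma$. By (7), the cells of Step 3 are longer than $n^{-2/5}$ for large $n$. The indices in an interval are consecutive, so each block or cell $J$ contains at least $cn|J|$ indices of each parity.

**The preliminary curve.** Use Lemma 1 with $\vartheta=R$ and $s=1/R$, and set $C_0=2\sqrt d\max(\kappa,LR/e_*)$. Since $\|x'\|\le LR$,
$$\|z_0-x\|\le\Delta_N+\sqrt d\,LR/N\le\Delta_N+e_*/2 .$$
If $\omega$ is Lipschitz, then $N$ and $q$ are bounded and $\Delta_N=O_p(n^{-1/2})$ uniformly. In this case $a\asymp r_n\asymp n^{-1/2}$, and Lemma 1 proves the theorem.

From now on $\omega$ is not Lipschitz, so $\Omega\to\infty$ and $\ell\to\infty$. By (6), each coordinate of a group mean of the errors has variance at most $CNq/n\le Ca^2$. For a suitable $C'$ it therefore exceeds $C'a$ in absolute value with probability at most $1/36$. The median of $q$ such means does so with probability at most
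$$2^q36^{-q/2}=3^{-q}\le\Omega^{-2}.$$
Hence the event $\mathcal A=\{\Delta_N\le\sqrt d\,C'a\}$ has probability at least $1-dN\Omega^{-2}$, which tends to one.

Set $C_1=2\sqrt d\,C'+3$. On $\mathcal A$, Lemma 1(ii) shows that the last two iterates are within $B=C_1a$ of $x$. By Lemma 1(i), the function $u=x-z$ then satisfies
$$\|u\|\le B,\qquad|u(t)-u(t')|\le CNa|t-t'|\quad\text{for $t,t'$ in the same block}. \tag{9}$$
Here we used $\omega(B)\le C\omega(a)=C\Omega a$.

We now condition on the observations with odd index, and assume that $\mathcal A$ occurs. Expectations refer to the remaining errors.

**Estimation of the exponentials.** Fix $t$. Let $u^k=\sum_iw_i^ku(t_i)$ and $\bar u(t)=u^{\bar k}$. By (9),
$$|u^k|\le B,\qquad|u^k-u^{k-1}|\le Ca2^{-k},\qquad|\bar u(t)-u(t)|\le Ca/\ell. \tag{10}$$

**Lemma 2.** *There is $c_0\in(0,1]$ such that, for all large $n$, all $t$ and all $\lambda\in\mathcal L$,*
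$$\big|ET_\lambda(t)-e^{\mathrm i\lambda^T\bar u(t)}\big|\le C\Omega^{-1/10},\qquad E|T_\lambda(t)|^2\le C\Omega^{9/10}.$$

**Proof.** We have $|\lambda|\le Cm/a$, and $1\le m\le\ell$ for large $n$. The constants in (11)–(13) do not depend on $c_0$.

The vector $w^k$ has Euclidean norm at most $C(2^kN/n)^{1/2}$. Summing over $k$ gives
$$\sum_i|w_i(\zeta)|^2\le\begin{cases}CN/n,&|\zeta|\le1/2,\\ C\ell^3N/n,&|\zeta|\le3/2,\end{cases} \tag{11}$$
where the second line uses $(9/2)^{\bar k}\le C\ell^3$.

Put $\alpha_i(\zeta)=\mathrm i\,w_i(\zeta)\lambda^Tu(t_i)$. For $|\zeta|\le3/2$, the bounds (10) give
$$\Big|\sum_i\alpha_i(\zeta)\Big|=\Big|\lambda^T\Big\{u^0+\sum_{k=1}^{\bar k}\zeta^k(u^k-u^{k-1})\Big\}\Big|\le Cm .$$
On the same disc, (11) and (7) give, for large $n$,
$$\sum_i|\alpha_i(\zeta)|^2\le Cm^2\ell^3N/n\le C\ell^5\Omega^{-2}\le\Omega^{-1}.$$
By independence,
$$E\Psi(\zeta)=\prod_i\{1+\alpha_i(\zeta)\}=\exp\Big\{\sum_i\alpha_i(\zeta)+O(\Omega^{-1})\Big\}.$$
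In particular,
$$E\Psi(1)=e^{\mathrm i\lambda^T\bar u(t)}+O(\Omega^{-1}),\qquad\max_{|\zeta|=3/2}|E\Psi(\zeta)|\le e^{Cm}. \tag{12}$$

For $|\zeta|=1/2$, independence also gives
$$E|\Psi(\zeta)|^2\le\prod_i\big\{|1+\alpha_i(\zeta)|^2+\sigma^2|\lambda|^2|w_i(\zeta)|^2\big\}\le\exp\Big\{Cm+\frac{Cm^2N}{na^2}\Big\}\le e^{Cm}. \tag{13}$$
The last step uses $N/(na^2)\le C/\ell$, which follows from (6).

Choose $c_0$ so small that the bounds $e^{Cm}$ in (12) and (13) are at most $e^{\ell/10}$. Let $\Psi_k$ be the coefficient of $\zeta^k$ in $\Psi$. Apply Cauchy's formula on the two circles, using Minkowski's inequality on the smaller one. This gives
$$|E\Psi_k|\le(2/3)^ke^{\ell/10},\qquad(E|\Psi_k|^2)^{1/2}\le2^ke^{\ell/10}.$$
Since $T_\lambda(t)=\sum_{k\le K}\Psi_k$ and $K=\lfloor\ell/2\rfloor$, we obtain
$$|ET_\lambda(t)-E\Psi(1)|\le2(2/3)^Ke^{\ell/10}\le3e^{-\ell/10},\qquad E|T_\lambda(t)|^2\le4^{K+1}e^{\ell/5}\le4e^{9\ell/10}.$$
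As $e^\ell=e\Omega$, the lemma follows. ∎

**Bias and variance of $\hat G$.** For large $n$, all points $z(t)+\Pi(v)$ lie in the ball of radius $R+1$. Thus $f_t$ has modulus $L\omega$ and is bounded by $C\omega(a)$, so $|c_\lambda(t)|\le C\omega(a)$. By Jensen's inequality,
$$\sup_v|f_{t,m}(v)-f_t(v)|\le L\omega(CB\,E|W|)\le C\omega(a/\ell)=Cr_n .$$
Since $|\bar u(t)|\le B$, we have $\Pi(\bar u(t))=\bar u(t)$. Hence, by (10),
$$\big|g(z(t))+f_t(\bar u(t))-g(x(t))\big|\le L\omega(|\bar u(t)-u(t)|)\le Cr_n .$$
The set $\mathcal L$ has at most $C\ell^d$ elements, and $r_n\ge\omega(a)/\ell$. Lemma 2 therefore yields
$$|E\hat g(t)-g(x(t))|\le Cr_n+C\ell^d\omega(a)\Omega^{-1/10}\le Cr_n,$$
$$E|\hat g(t)-E\hat g(t)|^2\le C\ell^{2d}\omega(a)^2\Omega^{9/10}.$$
The restrictions of $\hat g$ to different blocks are independent, and each block has length $1/N$. Consequently,
$$E|\hat G(t)-E\hat G(t)|^2\le CN^{-1}\ell^{2d}\omega(a)^2\Omega^{9/10}\le Cr_n^2 .$$
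It follows that $E\|\hat G-G\|_2^2\le Cr_n^2$.

Finally, $\|z-x\|\le Ca\le Cr_n$, because $a=\omega(a)/\Omega\le\omega(a)/\ell$. Since $r_n\to0$, Markov's inequality and Proposition 1(ii) complete the proof. ∎

### A.5. Proof of Theorem 4

We first take $d=3$ and $p=1$. We construct a family of curves and then a vector field that they all solve. Each curve reads a sequence of digits in the manner of Smale's horseshoe [16], and the parity of the digits determines $\theta$. We then hide the parity by moment matching, as in [2, 10].

**The curves.** Fix a scale $b\in\{4^{-k}:k\ge1\}$ and put
$$M=\lceil\ell(b)\rceil+1,\qquad\Lambda=3M,\qquad\delta=\frac b{2M},\qquad\tau=2\int_{b/\Lambda}^b\frac{du}{\omega(u)} .$$
Then $\Lambda\ge6$ and $\tau\ge1/\Omega(b)\ge b$. For $v\in[0,\tau]$ let $\chi(v)=\sin^2(\pi v/(2\tau))$, and define $\rho(v)$ by
$$\int_{b/\Lambda}^{\rho(v)}\frac{du}{\omega(u)}=\frac\tau2\,\chi(v).$$
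The function $\rho$ increases from $b/\Lambda$ to $b$, and $\rho'(v)=\frac\pi4\,\omega(\rho(v))\sin(\pi v/\tau)$.

Let $j^*=\lfloor1/(4\tau)\rfloor+1$. Choose digits $\mu_j\in\{0,1/M,\dots,1\}$ for $0\le j\le j^*$, and set $\mu_j=0$ for all other integers $j$. Put
$$U_j=\sum_{k\ge0}\mu_{j+k}\Lambda^{-k},\qquad V_j=\sum_{k\ge0}\mu_{j-k}\Lambda^{-k}.$$
These numbers lie in $[0,6/5]$.

Divide the $j$th *cycle* $[4j\tau,4(j+1)\tau]$ into four phases of length $\tau$. With $v\in[0,\tau]$ the time since the start of the phase, define $y=(y_1,y_2)$ as follows.

| Phase | $y_1$ | $y_2$ |
|---|---|---|
| 1 | $bU_j$ | $b\{V_{j-1}/\Lambda+\mu_j\chi(v)\}$ |
| 2 | $b\{U_j-\mu_j\chi(v)\}$ | $bV_j$ |
| 3 | $\rho(v)U_{j+1}$ | $bV_j$ |
| 4 | $bU_{j+1}$ | $\rho(\tau-v)V_j$ |

The pieces join because $U_j=\mu_j+U_{j+1}/\Lambda$ and $V_j=\mu_j+V_{j-1}/\Lambda$. The velocity vanishes at the ends of each phase, so $y$ is $C^1$. Both coordinates stay in $[0,6b/5]$. Set
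$$x(t)=(t,\ b+y_1(t),\ y_2(t))^T,\qquad t\in[0,1].$$

Call the curve *even* if $M\mu_0,\dots,M\mu_{j^*}$ are all even, and *odd* if they are all odd. Assign $\theta=1$ to even curves and $\theta=1+\omega(\delta)$ to odd curves. Let $\mathcal F$ consist of all even and odd curves at all scales.

**Lemma 3.** *There is an absolute constant $C$ such that, for all $x,\tilde x\in\mathcal F$ with parameters $\theta,\tilde\theta$, and all $t,t'\in[0,1]$,*
$$|x'(t)|\le C,\qquad|x'(t)-x'(t')|\le C\omega(|t-t'|), \tag{14}$$
$$|\theta-\tilde\theta|+|x'(t)-\tilde x'(t)|\le C\omega(|x(t)-\tilde x(t)|). \tag{15}$$

**Proof.** Since $b/\tau\le\omega(b)$, we have $|y'|\le C\omega(b)$. Within a phase, the factor $\sin(\pi v/\tau)$ contributes to $|y'(t)-y'(t')|$ at most
$$C\omega(b)\min(1,|t-t'|/\tau)\le C\omega(|t-t'|),$$
because $\tau\ge b$. The factor $\omega(\rho)$ contributes at most $C\omega(|t-t'|)$, because $|\rho'|\le1$. As $y'$ vanishes at the ends of the phases, (14) follows for all $t,t'$.

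For (15), suppose first that the curves have scales $b>\tilde b$. Their second coordinates differ by at least $b-11b/20\ge b/3$, while the left side of (15) is at most $C\omega(b)$. This proves (15) in that case.

Now let the scales be equal, and put $e_j=|\mu_j-\tilde\mu_j|$. If $e_j\ne0$, then $e_j\ge1/M\ge2/(\Lambda-1)$. Hence, in all cases,
$$|U_j-\tilde U_j|\ge e_j/2,\qquad|V_j-\tilde V_j|\ge e_j/2. \tag{16}$$
In phases 1 and 2 the velocities differ by at most $C\omega(b)e_j\le C\omega(be_j/2)$. By (16), the positions differ by at least $be_j/2$.

In phase 3 let $e=|U_{j+1}-\tilde U_{j+1}|\le6/5$. The velocities differ by at most $\omega(\rho)e\le2\omega(\rho e)$, and the positions by at least $\rho e$. Phase 4 is the same with $V_j$ in place of $U_{j+1}$.

Finally, at every time in $[0,1]$ one coordinate of $y$ equals $bU_j$ or $bV_j$ for some $0\le j\le j^*$. By (16), an even and an odd curve are therefore always at distance at least $\delta$. Their parameters differ by $\omega(\delta)$. ∎

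**The vector field.** Let $x,\tilde x\in\mathcal F$ and $e=|x(t)-\tilde x(t')|$. The first coordinate gives $|t-t'|\le e$, and then (14) gives $|x(t)-\tilde x(t)|\le Ce$. Since $\theta,\tilde\theta\in[1,2]$, Lemma 3 yields
$$|x'(t)/\theta-\tilde x'(t')/\tilde\theta|\le C\omega(e).$$
So $g(x(t))=x'(t)/\theta$ consistently defines a bounded function with modulus $C\omega$ on the union $\mathcal S$ of the curves. Extend each component to $\mathbb R^3$ by McShane's formula [11],
$$g_k(v)=\inf_{v'\in\mathcal S}\{g_k(v')+C\omega(|v-v'|)\},$$
and truncate it at a constant. This preserves the modulus, so Condition G holds for all large $L$ and every $R$.

Every curve in $\mathcal F$ solves (1) with its assigned $\theta$. Its matrix $G(t)=\{x(t)-x(0)\}/\theta$ is uniformly bounded and has first component $t/\theta$. Hence $s(G)\ge c$, and $\mathcal F\subset\mathcal X(g,R)$ for all large $R$.

For $d>3$, add coordinates that stay at zero. For $p>1$, add for $2\le k\le p$ the column $(\bar v^{\,k-1},0,\dots,0)^T$, where $\bar v$ is the first coordinate truncated to $[0,1]$, and set $\theta_k=0$. Since $1,t,\dots,t^p$ are linearly independent, $s(G)$ remains bounded below.

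**Two priors.** Fix a scale $b$ with $nb\ge1$. Let $Z$ be binomial with parameters $M$ and $1/2$. Let $\pi_0$ and $\pi_1$ be the laws of $Z/M$ given that $Z$ is even and odd, respectively. Let $P_0$ and $P_1$ be the laws of the data when $\mu_0,\dots,\mu_{j^*}$ are drawn independently from $\pi_0$ and from $\pi_1$.

The curve $y$ is linear in the digits, say $y=b\sum_j\mu_j\Phi_j$. On cycle $j'$ we have $|\Phi_j|\le2\min(1,\Lambda^{1-|j-j'|})$. A cycle contains at most $4n\tau+1\le5n\tau$ observation times. Therefore
$$\varsigma_j^2:=\sigma_0^{-2}b^2\sum_i|\Phi_j(t_i)|^2\le C\sigma_0^{-2}nb^2\tau. \tag{17}$$

Change the law of the digits from $\pi_0$ to $\pi_1$ one digit at a time. Given the other digits, the data form a Gaussian shift family in $\mu_j$, with a sufficient statistic of law $\mathcal N(\varsigma_j\mu_j,1)$. Let $\phi$ be the standard normal density. The change at digit $j$ moves the law of the data in total variation by at most
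$$2^{-M}\int\Big|\sum_{k=0}^M(-1)^k\binom Mk\phi\Big(v-\frac{k\varsigma_j}M\Big)\Big|\,dv\le\Big(\frac{\varsigma_j}{2M}\Big)^M\int|\phi^{(M)}|\le\Big(\frac{\varsigma_j}{2\sqrt M}\Big)^M .$$
The first inequality is the integral representation of an $M$th difference. The second uses $\int|\phi^{(M)}|\le\sqrt{M!}$, which follows from the $L^2$ norm of the Hermite polynomials.

There are $j^*+1\le3\Omega(b)$ digits, and $M\ge2+\log\Omega(b)$. So if $\varsigma_j^2\le M/4$ for all $j$, then
$$\operatorname{TV}(P_0,P_1)\le3\Omega(b)4^{-M}\le1/4 .$$
In that case any estimator errs by at least $\omega(\delta)/2$ with probability at least $3/8$ under $P_0$ or $P_1$, and hence at some curve in $\mathcal F$.

**Choice of the scale.** Let $0<c_1\le1/4$, and choose the scale $b$ with
$$\frac{c_1a_n}{4\sqrt{D_n}}<b\le\frac{c_1a_n}{\sqrt{D_n}} .$$
By (7), $nb\ge1$ for large $n$. We claim that
$$\tau\le CD_n/\Omega(a_n), \tag{18}$$
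with $C$ independent of $c_1$.

If $\omega(u)/u^\gamma$ is nonincreasing, then $\omega(u)\ge(u/b)^\gamma\omega(b)$ for $u\le b$. Hence $\tau\le2/\{(1-\gamma)\Omega(b)\}$, and (18) follows. In general, $\omega(u)\ge u\Omega(b)$ for $u\le b$, so
$$\tau\le\frac{2\log\Lambda}{\Omega(b)}\le C\,\frac{1+\log\ell(b)}{\Omega(b)} .$$
The function $v\mapsto\{1+\log(1+\log v)\}/v$ is nonincreasing on $[1,\infty)$, and $\Omega(b)\ge\Omega(a_n)$. This proves (18).

By (6), (17) and (18),
$$\varsigma_j^2\le C\sigma_0^{-2}c_1^2\ell_n\le C\sigma_0^{-2}c_1^2M .$$
Fix $c_1$ so that the right side is at most $M/4$. Since $\Omega(b)\le\Omega(a_n)a_n/b$, we have
$$M\le\ell_n+2+\log(4\sqrt{D_n}/c_1)\le C\ell_n .$$
Thus $\delta\ge ca_n/(\ell_n\sqrt{D_n})$, and concavity gives $\omega(\delta)\ge cr_n/\sqrt{D_n}$. ∎

### A.6. Proof of Theorem 5

Enumerate the rationals as $v_1,v_2,\dots$, and put
$$\psi(v)=1+\sum_{k\ge1}4^{-k}\omega\big(\min(1,|v-v_k|)\big),\qquad g(y)=(0,\psi(y_1))^T .$$
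Then $1\le\psi\le4/3$, and $g$ has modulus $\omega$. The only solution of (1) is $x(t)=(\xi_1,\ \xi_2+t\theta\psi(\xi_1))^T$, and it is identifiable. This proves (i).

Near $v_k$, the terms of $\psi$ with index below $k$ are Lipschitz. The terms with index above $k$ have total weight $4^{-k}/3$. Hence, for small $u>0$,
$$\psi(v_k+u)-\psi(v_k)\ge\tfrac23\,4^{-k}\omega(u)-C_ku. \tag{19}$$

Suppose that $\hat\theta_n$ is $\sqrt n$-consistent at every $\eta$. Then the sets
$$E_m=\big\{\eta:\ P_\eta(\sqrt n\,|\hat\theta_n-\theta|>m)\le1/4\ \text{ for all }n\ge m\big\},\qquad m=1,2,\dots,$$
cover $\mathbb R^3$. They are closed, by Fatou's lemma and the continuity of $\eta\mapsto P_\eta$ in total variation. By Baire's theorem, some $E_m$ contains a neighborhood of a point $\eta$ with $\xi_1$ rational and $\theta\ne0$.

Define $\eta'$ by
$$\xi_1'=\xi_1+n^{-1/2},\qquad\xi_2'=\xi_2,\qquad\theta'=\theta\,\psi(\xi_1)/\psi(\xi_1').$$
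For large $n$, $\eta'\in E_m$. The solutions for $\eta$ and $\eta'$ have the same second coordinate, and their first coordinates differ by $n^{-1/2}$. So $\operatorname{TV}(P_\eta,P_{\eta'})$ equals the distance between $\mathcal N(0,1)$ and $\mathcal N(1,1)$, which is less than $1/2$.

On the other hand, (19) and $\Omega(n^{-1/2})\to\infty$ give $\sqrt n\,|\theta'-\theta|\to\infty$. For large $n$ the event $\{\sqrt n\,|\hat\theta_n-\theta|\le m\}$ therefore has probability at least $3/4$ under $P_\eta$ and at most $1/4$ under $P_{\eta'}$. This is a contradiction. ∎
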